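\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Regularity and blow-up of quasideterminant kink solutions of a matrix sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collisions of any number of polarized kinks and antikinks of a matrix sine-Gordon equation are studied. We determine exactly which sets of rank-one incoming polarizations give only regular collisions. For an irreducible set, the polarizations must be orthogonal projections onto positive lines for one Hermitian form, which may be indefinite. The kinks then emerge intact and their polarizations change by a Yang-Baxter map. For every set that fails the criterion, some collision blows up in finite time. We also show that no test involving a bounded number of kinks can decide regularity, although the scattering is factorized.
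\end{abstract}

\section{Introduction}
A soliton of a matrix integrable equation carries a polarization, which changes when it meets another soliton. One such equation is the $2$-periodic non-Abelian Toda lattice
\begin{equation}\label{sG}
(X_{n,x}X_n^{-1})_t+X_{n-1}X_n^{-1}-X_nX_{n+1}^{-1}=0,\qquad X_{n+2}=X_n,
\end{equation}
for invertible $d\times d$ matrices $X_n$. When $d=1$ and $X_0=X_1^{-1}=e^{i\theta/2}$ it becomes $\theta_{xt}=4\sin\theta$, and so it is called a matrix sine-Gordon equation. Quasideterminant solutions of non-Abelian Toda equations go back to \cite{EGR}. Li and Nimmo \cite{LN} obtained quasigrammian solutions of \eqref{sG} by binary Darboux transformations. They computed the changes of phase and polarization for two kinks polarized by rank-one projections, and asked whether a Yang-Baxter map results. Matrix sine-Gordon multisolitons were also constructed in \cite{Sch}.

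The algebraic side of such collisions is now well understood. Goncharenko and Veselov \cite{GV} found the Yang-Baxter map for the matrix KdV equation, and factorization of $N$-soliton collisions was proved for the vector nonlinear Schr\"odinger equation in \cite{Ts,CZ}. Dimakis and M\"uller-Hoissen \cite{DMH} derived the corresponding maps for a matrix two-dimensional Toda lattice.

Such a map describes an actual collision only if the solution stays finite while the collision takes place. Darboux transformations are known to preserve smoothness under a unitary reality condition, and they may create singularities under other reality conditions \cite{TU}. Some nonsingular solutions with an indefinite metric were constructed in \cite{LZG}. For general polarizations, regularity has been treated as a hypothesis. In \cite{DMH} the coefficients of the $\tau$-function are assumed to be positive, and the matrix modified KdV solutions of \cite{CS} are given on domains where a determinant does not vanish. We know of no earlier necessary and sufficient condition on the polarizations that covers an arbitrary number of solitons.

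Here we find such a condition for \eqref{sG}. Let $\cP$ be any set of complex rank-one projections. We call $\cP$ \emph{reversible} if
\begin{align}
\tr(P_1P_2)&\ge0,\label{R1}\\
\tr(P_1P_2\cdots P_k)&=\overline{\tr(P_k\cdots P_2P_1)},\label{R2}
\end{align}
for all $k$ and all $P_1,P_2,\ldots\in\cP$. Our main result, Theorem~\ref{main}, is that all collisions of kinks and antikinks with incoming polarizations in $\cP$ are regular if and only if $\cP$ is reversible. The conclusion of \cite{LN} that kinks emerge intact therefore extends to any number of kinks with reversible polarizations, and it fails for every other set. In particular, three generic real polarizations suffice for blow-up. Theorem~\ref{few} shows that the smallest singular collision can involve arbitrarily many kinks, even for three real $2\times2$ polarizations.

The plan of the paper is the following. Section~2 collects facts about quasideterminants and projections. In Section~3 we describe the quasigrammian solutions and their singularities, and in Section~4 we express them through the incoming kinks. The two directions of the criterion are proved in Sections~5 and~6. Section~7 treats collisions of a bounded number of kinks and ends with $2\times2$ examples.

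\section{Preliminaries}
We write $T$ for the transpose and $\dagger$ for the conjugate transpose. A full account of quasideterminants is given in \cite{GGRL}.

\subsection{Quasideterminants}
For a block matrix with $A$ invertible, the quasideterminant about the boxed entry is
\[
\begin{vmatrix}A&B\\ C&\fbox{$D$}\end{vmatrix}=D-CA^{-1}B.
\]
The only property we need is the noncommutative Jacobi identity
\begin{equation}\label{jacobi}
\begin{vmatrix}A&B&C\\ D&f&g\\ E&h&\fbox{$m$}\end{vmatrix}=
\begin{vmatrix}A&C\\ E&\fbox{$m$}\end{vmatrix}-
\begin{vmatrix}A&B\\ E&\fbox{$h$}\end{vmatrix}
\begin{vmatrix}A&B\\ D&\fbox{$f$}\end{vmatrix}^{-1}
\begin{vmatrix}A&C\\ D&\fbox{$g$}\end{vmatrix}.
\end{equation}

\subsection{Projections}
For a projection $P$ and scalars $w,z,\lambda$ put
\begin{equation}\label{E}
E(P,w)=I+(w-1)P,\qquad \omega(z,\lambda)=\frac{z+\lambda}{z-\lambda}.
\end{equation}
Then $E(P,w)E(P,w')=E(P,ww')$ and $E(P,e^{i\theta})=e^{i\theta P}$.

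We write rank-one projections as $P_j=p_jq_j^T$, where $p_j,q_j\in\C^d$ and $q_j^Tp_j=1$. In terms of $G_{jk}=q_j^Tp_k$,
\begin{equation}\label{cycle}
\tr(P_{j_1}P_{j_2}\cdots P_{j_m})=G_{j_1j_2}G_{j_2j_3}\cdots G_{j_mj_1}.
\end{equation}
Draw an arrow $j\to k$ when $G_{jk}\ne0$. A \emph{class} is a strongly connected component of this directed graph.

\subsection{Reversible sets}
Condition \eqref{R2} has the form of Kolmogorov's criterion for a reversible Markov chain \cite{Ko}, and the usual argument for that criterion gives the first part of the next lemma.

\begin{lemma}\label{kolm}
If $\cP$ is reversible, the vectors $p_j,q_j$ can be scaled so that $G_{jk}=\overline{G_{kj}}$ whenever $j$ and $k$ are in the same class.

If $\cP$ has no nontrivial common invariant subspace, then it is reversible if and only if there is an invertible Hermitian matrix $J$ such that each $P\in\cP$ has the form
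\begin{equation}\label{J}
P=pp^\dagger J,\qquad p^\dagger Jp=1.
\end{equation}
\end{lemma}

\begin{proof}
An arrow $j\to k$ inside a class lies on a closed path. Hence $G_{kj}\ne0$ by \eqref{R2} and \eqref{cycle}, and $\rho_{jk}=G_{jk}/\overline{G_{kj}}$ is positive by \eqref{R1}. By \eqref{R2}, the product of the $\rho_{jk}$ around any closed path is $1$. Thus $\rho_{jk}=c_j^2/c_k^2$ for some $c_j>0$, and we replace $p_j,q_j$ by $c_jp_j,q_j/c_j$.

Now let $\cP$ also be irreducible. For fixed $k$, the vectors $p_j$ for which there is a path from $j$ to $k$ span a nonzero invariant subspace, which must be $\C^d$. No $q_l^T$ annihilates all of them, so there is a path from every $l$ to $k$. Thus there is only one class, and we may take $G$ to be Hermitian. Choose a basis from among the $p_j$, and define $J$ by $p_j^\dagger J=q_j^T$ for its members. Then $J$ is Hermitian. For any $l$ and any basis vector $p_j$ we have $q_l^Tp_j=\overline{q_j^Tp_l}=p_l^\dagger Jp_j$, so $q_l^T=p_l^\dagger J$. The kernel of $J$ is a proper invariant subspace and is therefore zero.

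Conversely, \eqref{J} makes $G$ Hermitian, and then \eqref{R1}--\eqref{R2} follow from \eqref{cycle}.
\end{proof}

\section{Quasigrammian solutions and their singularities}
Take numbers $0<\lambda_1<\dots<\lambda_N$, nonzero real numbers $r_j$ and vectors $a_j,b_j\in\C^d$. Let $a$ and $b$ be the $d\times N$ matrices with these columns, and put
\begin{gather*}
y_j=r_je^{-2\lambda_jx-2t/\lambda_j},\qquad
C_{jk}=\frac{2\lambda_j\,b_j^Ta_k}{\lambda_j+\lambda_k},\\
\Lambda=\diag(\lambda_j),\qquad Y=\diag(y_j),\qquad Z=(iY)^{-1},\qquad R_n=\big((-1)^nZ-C\big)^{-1}.
\end{gather*}
The quasigrammian solutions of \cite{LN}, with matrix parameters $A_j=I$ and $B_j=2ir_ja_jb_j^T$, can be written as
\begin{equation}\label{X}
X_n=-\begin{vmatrix}(-1)^nZ-C&b^T\\ 2a&\fbox{$-I$}\end{vmatrix}=I+2aR_nb^T.
\end{equation}
Their denominators are
\[
\tau_n=\det\big(I-(-1)^niYC\big).
\]
As in \cite{LN}, kinks are displayed by means of the matrix $W_x$, where $iW_x=X_{1,x}X_1^{-1}-X_{0,x}X_0^{-1}$. We verify the solution directly, since two by-products of the calculation are needed later.

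\begin{proposition}\label{sol}
Where $\tau_0\tau_1\neq0$, the matrices \eqref{X} are invertible and satisfy \eqref{sG}. Moreover
\begin{align}
W_x&=4ia(R_1-R_0)\Lambda b^T,\label{W}\\
(\log\tau_n)_{xt}&=d-\tr(X_nX_{n+1}^{-1}).\label{logtau}
\end{align}
\end{proposition}

\begin{proof}
Let $R_n'=\Lambda^{-1}R_n\Lambda$. The definition of $C$ gives
\begin{equation}\label{syl}
2b^Ta=C+\Lambda^{-1}C\Lambda=-R_0^{-1}-(R_1')^{-1}=2Z-R_0^{-1}-(R_0')^{-1}.
\end{equation}
Replacing $Z$ by $-Z$ exchanges the indices $0$ and $1$. Using this symmetry and \eqref{syl}, we find
\[
X_n^{-1}=I+2aR_{n+1}'b^T,\qquad X_nX_{n+1}^{-1}=I+4(-1)^naR_nZR_n'b^T,\qquad R_0b^TX_0^{-1}=-R_1'b^T.
\]
Since $Z_x=2\Lambda Z$, $Z_t=2\Lambda^{-1}Z$ and $R_1-R_0=2R_0ZR_1$, it follows that
\begin{align*}
X_{0,x}X_0^{-1}&=4aR_0\Lambda ZR_1'b^T=2a(R_1-R_0)\Lambda b^T,\\
(X_{0,x}X_0^{-1})_t&=4a(R_1ZR_1'+R_0ZR_0')b^T=X_0X_1^{-1}-X_1X_0^{-1}.
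\end{align*}
Together with the symmetry, this proves \eqref{sG} and \eqref{W}. Finally, by \eqref{syl},
\[
\tr(X_0X_1^{-1})-d=4\tr(ZR_0'ZR_0)-4\tr(ZR_0)=-\big(\log\det(Z-C)\big)_{xt}.
\]
This is \eqref{logtau}, because $\log\det Z$ is affine in $x$ and $t$.
\end{proof}

We call the solution \emph{regular} if $\tau_0\tau_1$ has no zero in $\R^2$, and \emph{singular} otherwise. A zero can never be cancelled by the numerators in \eqref{X}, as we now show.

\begin{proposition}\label{blow}
If $\tau_n$ vanishes at $(x_0,t_0)\in\R^2$, then $\tr(X_nX_{n+1}^{-1})$ is unbounded in every neighbourhood of this point.
\end{proposition}

\begin{proof}
The function $\tau=\tau_n$ is entire, and tends to $1$ as $x\to+\infty$ or $t\to+\infty$. It is therefore not identically zero on any line of constant $x$ or constant $t$.

Suppose the claim fails. By \eqref{logtau}, $(\tau_x/\tau)_t$ is then bounded, where defined, in a square about $(x_0,t_0)$. Choose $(x_0,t_1)$ in this square with $\tau(x_0,t_1)\ne0$. For $x$ near $x_0$, the meromorphic function $t\mapsto\tau_x/\tau$ has a bounded derivative in the square, and so has no pole there. Integrating from $t_1$, we see that it is bounded uniformly in $x$. Hence $|\tau_x|\le c|\tau|$ on the line $t=t_0$ near $x_0$. This forces $\tau(\cdot,t_0)\equiv0$, a contradiction.
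\end{proof}

To include the limits $y_j\to0$ and $y_j\to\pm\infty$, put $y_j=\tan\vartheta_j$ and $\Theta=\diag(\vartheta_j)$. Then
\begin{equation}\label{torus}
R_n=(-1)^ni\,L_n(\Theta)^{-1}\sin\Theta,\qquad L_n(\Theta)=\cos\Theta-(-1)^ni(\sin\Theta)C.
\end{equation}
If $L_0$ and $L_1$ are invertible for all real $\Theta$, then the solution is regular. By compactness, $X_n$, $X_n^{-1}$ and $W_x$ are then bounded uniformly in $x$, $t$ and the $r_j$.

\begin{lemma}\label{pos}
If $DC+C^\dagger D$ is positive definite for some positive diagonal matrix $D$, then $L_n(\Theta)$ is invertible for all real $\Theta$.
\end{lemma}

\begin{proof}
If $L_n\xi=0$, then $\xi_j\cos\vartheta_j=\pm i(C\xi)_j\sin\vartheta_j$, so that $\re\big(\bar\xi_j(C\xi)_j\big)=0$ for each $j$. Hence $\re(\xi^\dagger DC\xi)=0$ and $\xi=0$.
\end{proof}

\section{Kink solutions with prescribed incoming polarizations}
Given rank-one projections $P_k=p_kq_k^T$, let $E_j(z)=E(P_j,\omega(z,\lambda_j))$ and choose
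\begin{equation}\label{ab}
a_k=E_1(\lambda_k)\cdots E_{k-1}(\lambda_k)\,p_k,\qquad
b_k^T=q_k^T\,E_{k-1}(\lambda_k)\cdots E_1(\lambda_k).
\end{equation}
We call the resulting solution \eqref{X} a \emph{collision with incoming polarizations} $P_1,\dots,P_N$. The $P_k$ need not be distinct. Proposition~\ref{asym} below justifies this name.

For $S\subset\{1,\dots,N\}$, let $C_S$ be the principal submatrix of $C$ indexed by $S$, and put $\Delta_S=\det C_S$, with $\Delta_\emptyset=1$. Other submatrices are denoted similarly. When $\Delta_S\ne0$ and $k,l\notin S$, define
\[
a_k^S=\begin{vmatrix}C_S&C_{Sk}\\ a_S&\fbox{$a_k$}\end{vmatrix},\qquad
\lambda_k(b_k^S)^T=\begin{vmatrix}C_S&\Lambda_Sb_S^T\\ C_{kS}&\fbox{$\lambda_kb_k^T$}\end{vmatrix},\qquad
C^S_{kl}=\begin{vmatrix}C_S&C_{Sl}\\ C_{kS}&\fbox{$C_{kl}$}\end{vmatrix}.
\]
We have $C^S_{kk}=\Delta_{S\cup k}/\Delta_S$. When this is nonzero, put $P_k^S=a_k^S(b_k^S)^T/C^S_{kk}$.

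\begin{lemma}\label{elim}
Suppose that $S$ can be built up one index at a time through sets with nonzero minors. Then
\begin{equation}\label{CS}
C^S_{kl}=\frac{2\lambda_k(b_k^S)^Ta_l^S}{\lambda_k+\lambda_l}.
\end{equation}
If also $j\notin S$ and $\Delta_{S\cup j}\ne0$, then $P_j^S$ is a projection and, with $w_k=\omega(\lambda_k,\lambda_j)$,
\begin{equation}\label{step}
a_k^{S\cup j}=E(P_j^S,w_k^{-1})\,a_k^S,\qquad (b_k^{S\cup j})^T=(b_k^S)^TE(P_j^S,w_k^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{CS} holds for $S=\emptyset$. If it holds for $S$, then $P_j^S$ is a projection, and \eqref{step} follows from \eqref{jacobi} because $w_k^{-1}-1=-2\lambda_j/(\lambda_j+\lambda_k)$. Next,
\[
\frac1{w_kw_l}-1=-\frac{2\lambda_j(\lambda_k+\lambda_l)}{(\lambda_j+\lambda_k)(\lambda_j+\lambda_l)}.
\]
So the right side of \eqref{CS} for $S\cup j$ equals $C^S_{kl}-C^S_{kj}C^S_{jl}/C^S_{jj}$, which is $C_{kl}^{S\cup j}$ by \eqref{jacobi}.
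\end{proof}

Use the superscript $(l)$ for $S=\{1,\dots,l-1\}$. Applied to \eqref{ab}, the lemma removes the factors $E_1,E_2,\dots$ in turn. By induction on $l$,
\begin{equation}\label{lead}
a_k^{(l)}=E_l(\lambda_k)\cdots E_{k-1}(\lambda_k)p_k,\qquad P_l^{(l)}=P_l,\qquad \Delta_{\{1,\dots,l\}}=1,
\end{equation}
with the analogous formula for $b_k^{(l)}$.

\begin{proposition}\label{asym}
Every collision is smooth for all sufficiently negative $t$. As $t\to-\infty$ it satisfies
\begin{equation}\label{sum}
W_x=\sum_{k=1}^N4\,\mathrm{sgn}(r_k)\lambda_kP_k^\pm\sech\big(2\lambda_k(x+t/\lambda_k^2-\phi_k^\pm)\big)+O(e^{-c|t|})
\end{equation}
with the lower signs, uniformly in $x$. Here $c>0$, $P_k^-=P_k$ and $\phi_k^-=\log|r_k|/(2\lambda_k)$. If all $\Delta_S$ are positive, then \eqref{sum} also holds with the upper signs as $t\to+\infty$, where
\[
P_k^+=P_k^{\{k+1,\dots,N\}},\qquad
\phi_k^+-\phi_k^-=\frac1{2\lambda_k}\log\frac{\Delta_{\{k,\dots,N\}}}{\Delta_{\{k+1,\dots,N\}}}.
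\]
\end{proposition}

\begin{proof}
Cut the $x$-axis at the midpoints between consecutive points $-t/\lambda_j^2$, and consider the piece containing $-t/\lambda_k^2$. Let $S=\{j:j<k\}$ if $t<0$, and $S=\{j:j>k\}$ if $t>0$. On this piece, up to $O(e^{-c|t|})$, we have $\vartheta_j=\pm\pi/2$ for $j\in S$ and $\vartheta_j=0$ for $j\notin S\cup k$. At these limiting values
\[
|\det L_n|=\big|\Delta_S\cos\vartheta_k-(-1)^ni\Delta_{S\cup k}\sin\vartheta_k\big|.
\]
Both minors are positive, by \eqref{lead} or by hypothesis, so this is bounded away from zero. Thus $\tau_0\tau_1\ne0$ for large $|t|$, and substituting the limiting values changes $W_x$ by $O(e^{-c|t|})$.

After the substitution, \eqref{jacobi} gives
\[
aR_n\Lambda b^T=-a_SC_S^{-1}\Lambda_Sb_S^T+\frac{\lambda_k\,a_k^S(b_k^S)^T}{(-1)^n(iy_k)^{-1}-\gamma},\qquad \gamma=C_{kk}^S.
\]
By \eqref{W} we get $W_x=8\lambda_kP_k^S\gamma y_k/(1+\gamma^2y_k^2)$, which is the $k$th term of \eqref{sum}. The other terms are exponentially small on this piece.
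\end{proof}

The $k$th wave is a kink if $r_k>0$ and an antikink if $r_k<0$. For $N=2$ we have $\Delta_{\{1\}}=\Delta_{\{1,2\}}=1$ and
\begin{equation}\label{beta}
\Delta_{\{2\}}=\beta=1+\frac{4\lambda_1\lambda_2}{(\lambda_2-\lambda_1)^2}\tr(P_1P_2).
\end{equation}
Formula \eqref{step} gives $\beta a_1^{\{2\}}=E_2(\lambda_1)p_1$ and $\beta(b_1^{\{2\}})^T=q_1^TE_2(\lambda_1)$. Hence
\begin{equation}\label{YB}
P_1^+=\beta^{-1}E_2(\lambda_1)P_1E_2(\lambda_1),\qquad
P_2^+=\beta^{-1}E_1(\lambda_2)P_2E_1(\lambda_2).
\end{equation}

\begin{rem}
The map \eqref{YB} is the Yang-Baxter map of \cite{GV}. This answers the question in \cite{LN} in the way one would expect from \cite{DMH}. To see the factorization for general $N$, with all minors nonzero, attach to each ordering $(k_1,\dots,k_N)$ the polarizations $P_{k_m}^{\{k_1,\dots,k_{m-1}\}}$. Exchanging two neighbours replaces one pair $(P_j^S,P_k^{S\cup j})$ by $(P_j^{S\cup k},P_k^S)$, and by Lemma~\ref{elim} this is the map \eqref{YB} with parameters $\lambda_j,\lambda_k$. Every sequence of exchanges that reverses the ordering therefore takes the $P_k^-$ to the $P_k^+$.
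\end{rem}

\section{Regular collisions obtained from reversible sets}
We can now state the main result.

\begin{theorem}\label{main}
For a set $\cP$ of complex $d\times d$ projections of rank one, the following are equivalent.
\begin{enumerate}
\item[(i)] Every collision with incoming polarizations in $\cP$ is regular, for all $N$, $\lambda_j$ and $r_j$.
\item[(ii)] $\cP$ is reversible.
\end{enumerate}
If $\cP$ is reversible, then in each such collision $X_n$ and $X_n^{-1}$ are bounded on $\R^2$, and \eqref{sum} holds in both time directions. If it is not, then some collision with incoming polarizations in $\cP$ is smooth for sufficiently negative $t$, while $\tr(X_0X_1^{-1})$ is unbounded near $x=t=0$.
\end{theorem}

\begin{proof}[Proof for reversible $\cP$]
Expanding \eqref{ab} shows that $b_j^Ta_k$ is a real linear combination of products $G_{jl_1}G_{l_1l_2}\cdots G_{l_mk}$ along paths from $j$ to $k$. Moreover $b_k^Ta_j$ is the same combination of the products along the reversed paths.

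In particular $C_{jk}=0$ unless there is a path from $j$ to $k$. After a permutation of the indices, $C$ is therefore block triangular, with one diagonal block for each class of $P_1,\dots,P_N$. A path between two indices of one class stays in that class. Hence each diagonal block is the matrix $C$ for the collision of the kinks of that class alone. Both $\det L_n$ and the minors $\Delta_S$ factorize over the blocks, so we may assume that there is only one class.

The scaling in Lemma~\ref{kolm} conjugates $C$ by a diagonal matrix, and changes none of $X_n$, $\det L_n$ and $\Delta_S$. We may thus take $G$ to be Hermitian. By the path expansion, the matrix
\begin{equation}\label{K}
K=\Lambda^{-1/2}C\Lambda^{1/2},\qquad K_{jk}=\frac{2\sqrt{\lambda_j\lambda_k}}{\lambda_j+\lambda_k}\,b_j^Ta_k,
\end{equation}
is then Hermitian. Its leading principal minors equal $1$ by \eqref{lead}, so it is positive definite. Hence all $\Delta_S$ are positive and Proposition~\ref{asym} applies. Lemma~\ref{pos} with $D=\Lambda^{-1}$ gives regularity and boundedness.
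\end{proof}

\begin{rem}
No positivity of $G$ was used. In the setting of \eqref{J}, the underlying fact is that $E_j(z)^\dagger JE_j(z)\ge J$ for $\re z>0$, whatever the signature of $J$. Products of such factors are familiar from Potapov's theory \cite{Po}.
\end{rem}

\section{Singular collisions obtained from non-reversible sets}
Suppose that $\cP$ is not reversible. By Propositions~\ref{blow} and~\ref{asym}, it is enough to find polarizations in $\cP$, parameters $\lambda_j$ and nonzero real $y_j$ with $\det(I-iYC)=0$, since we may then take $r_j=y_j$.

When \eqref{R1} fails, two kinks suffice. When \eqref{R2} fails, we use a group of kinks and antikinks to imitate a breather, that is, a pair of complex conjugate parameters. A second group is chosen so as to make this breather singular.

\subsection{Two kinks}
For $N=2$ we have $\tau_0=1-iy_1-i\beta y_2-y_1y_2$. This vanishes when
\[
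y_1=-y_2\re\beta,\qquad 1+y_2\im\beta+y_2^2\re\beta=0.
\]
There is a solution in nonzero real numbers if $\re\beta\ne0$ and $(\im\beta)^2\ge4\re\beta$. If $\tr(P_1P_2)\notin[0,\infty)$, then by \eqref{beta} both conditions hold once $\lambda_2$ is close enough to $\lambda_1$. This settles the case in which \eqref{R1} fails.

\subsection{Imitation of a breather}
Let $P_0,P_1,\dots,P_M$ be rank-one projections and let $0<\lambda_1\le\dots\le\lambda_M$, where equalities are allowed. Define the rational function
\begin{equation}\label{F}
F(z,z')=q_0^T\,E_M(z)\cdots E_1(z)\,E_1(z')\cdots E_M(z')\,p_0 .
\end{equation}
The proof of the next lemma moves poles in the manner of Runge's approximation theorem.

\begin{lemma}\label{runge}
Suppose that for some $\mu$ with $\re\mu>0$ and $\im\mu>0$,
\begin{equation}\label{bad}
F(\bar\mu,\mu)=0,\qquad F(\mu,\mu)+\overline{F(\bar\mu,\bar\mu)}\ne0.
\end{equation}
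Then there is a collision with incoming polarizations in $\{P_0,\dots,P_M\}$ and $\tau_0(0,0)=0$.
\end{lemma}

\begin{proof}
Put $H(z,z')=2zF(z,z')/(z+z')$. For a finite combination $\ell=\sum_l\eta_l\delta_{z_l}$ of point evaluations, let
\begin{equation}\label{fred}
\mathcal T(\ell)=\det\big(\delta_{lm}-i\eta_lH(z_l,z_m)\big)
=\sum_{k\ge0}\frac{(-i)^k}{k!}\,\ell^{\otimes k}\Big(\det\big(H(\xi_l,\xi_m)\big)_{l,m=1}^k\Big),
\end{equation}
where $\ell^{\otimes k}$ applies $\ell$ in each of the variables $\xi_1,\dots,\xi_k$.

Let $\mathcal I=[\lambda_M+1,\lambda_M+2]$. Choose a bounded connected open set $\Omega$, symmetric about the real axis, which contains $\mathcal I$, $\mu$ and $\bar\mu$. We can arrange that its closure lies in $\re z>0$ and avoids the $\lambda_j$. Then $H$ is bounded and holomorphic on $\Omega\times\Omega$.

Let $\mathcal A$ be the Hilbert space of square-integrable holomorphic functions on $\Omega$. Point evaluations belong to its dual $\mathcal A^*$. Each $\ell\in\mathcal A^*$ is given by integration against a measure of total variation at most $|\Omega|^{1/2}\|\ell\|$. By Hadamard's inequality, the $k\times k$ determinant in \eqref{fred} is at most $k^{k/2}(\sup|H|)^k$ in modulus. The series therefore converges uniformly on bounded subsets of $\mathcal A^*$, and defines a continuous function $\mathcal T$ on $\mathcal A^*$.

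A function in $\mathcal A$ that vanishes on $\mathcal I$ is zero, so the $\delta_\nu$ with $\nu\in\mathcal I$ span a dense subspace of $\mathcal A^*$. Thus $\delta_\mu$ can be approximated arbitrarily well by a finite sum $\sum_lc_l\delta_{\nu_l}$ with $\nu_1<\nu_2<\cdots$ in $\mathcal I$. By the symmetry of $\Omega$, the sum $\sum_l\bar c_l\delta_{\nu_l}$ approximates $\delta_{\bar\mu}$ equally well. Hence the functions
\begin{equation}\label{approx}
\zeta\longmapsto\mathcal T\Big(\sum_l\eta_l(\zeta)\delta_{\nu_l}\Big),\qquad \eta_l(\zeta)=2\re(\zeta c_l),
\end{equation}
approximate, uniformly on compact subsets of $\C$, the function
\[
\mathcal T(\zeta\delta_\mu+\bar\zeta\delta_{\bar\mu})=\big(1-i\zeta F(\mu,\mu)\big)\big(1-i\bar\zeta F(\bar\mu,\bar\mu)\big).
\]
The factorization comes from the first condition in \eqref{bad}. By the second condition, at least one factor has a zero and the two factors have no common zero. So there is a disc on whose boundary this function is nonzero and has winding number $\pm1$. Fix an approximation \eqref{approx} with the same property. The property persists when we perturb $\lambda_1,\dots,\lambda_M$ slightly to make them strictly increasing.

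Now consider the collision formed by the kinks $(\lambda_j,P_j)$, $1\le j\le M$, followed by the kinks $(\nu_l,P_0)$. By \eqref{ab},
\[
a_{M+l}=\kappa_lE_1(\nu_l)\cdots E_M(\nu_l)p_0,\qquad \kappa_l=\prod_{m<l}\omega(\nu_l,\nu_m)>0,
\]
and similarly for $b_{M+l}$. Put $y_{M+l}=\eta_l(\zeta)/\kappa_l^2$, which is real. When $y_1=\dots=y_M=0$, the determinant $\det(I-iYC)$ equals \eqref{approx}. It therefore still has winding number $\pm1$ when $y_1,\dots,y_M$ are given small nonzero real values, and so it vanishes at some $\zeta$ in the disc.

If some $\eta_l(\zeta)$ are zero at this point, we omit those kinks. This alters only the factors $\kappa_l$ of the remaining ones, and these are absorbed into the $y_{M+l}$.
\end{proof}

\subsection{The group generated by the polarizations}
For reversible $\cP$, the number $\tr(P_0uP_0u^{-1})$ in the next lemma is never negative. The lemma shows that any violation of \eqref{R2}, however small, allows it to become negative. The passage from the Lie algebra to the group is a standard argument of control theory \cite{JS}.

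\begin{lemma}\label{lie}
Suppose that \eqref{R2} fails. Then there are $P_0,Q_1,\dots,Q_k\in\cP$ and $\theta^0\in\R^k$ such that the function
\[
f(\theta)=\tr\big(P_0\,u(\theta)P_0\,u(\theta)^{-1}\big),\qquad u(\theta)=e^{i\theta_1Q_1}\cdots e^{i\theta_kQ_k},
\]
satisfies $f(\theta^0)=-1$, and its differential at $\theta^0$ maps $\R^k$ onto $\C$.
\end{lemma}

\begin{proof}
Choose $P_0,\dots,P_m\in\cP$ with
\begin{equation}\label{fail}
\tr(P_0\cdots P_m)\ne\overline{\tr(P_m\cdots P_0)}.
\end{equation}
One side is nonzero, so these projections form a single class. We take the $Q_j$ from among them. Both $f$ and \eqref{fail} depend only on $G$. We may therefore replace $\C^d$ by the quotient $V$ of the span of the $p_j$ by the subspace on which all $q_j^T$ vanish. Then the $p_j$ span $V$ and the $q_j^T$ span its dual. Also $\dim V\ge2$ by \eqref{fail}.

Let $\mathfrak g$ be the real Lie algebra generated by the $iP_j$. For a rank-one projection $P$ and any matrix $B$,
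\[
PB=\tfrac12\big([P,[P,B]]+[P,B]\big)+\tr(PB)P.
\]
So $\mathfrak g+i\mathfrak g$ contains all products of the $P_j$. As there is only one class, it contains every $p_jq_l^T$, and thus equals $\mathfrak{gl}(V)$. The subspace $\mathfrak g\cap i\mathfrak g$ is then a complex ideal of $\mathfrak{gl}(V)$. It either contains $\mathfrak{sl}(V)$ or is contained in $\C I$.

In the second case, the rule $B+iB'\mapsto B-iB'$ for $B,B'\in\mathfrak g$ defines an antilinear automorphism of $\mathfrak{gl}(V)/\C I\cong\mathfrak{sl}(V)$, which sends $P_j$ to $-P_j$. Fix a basis of $V$ and compose with $B\mapsto-B^\dagger$. This gives a linear automorphism sending $P_j$ to $P_j^\dagger$ modulo $\C I$. Every automorphism of $\mathfrak{sl}(V)$ has the form $B\mapsto JBJ^{-1}$ or, if $\dim V\ge3$, the form $B\mapsto-JB^TJ^{-1}$ \cite[Chapter IX]{Ja}. The latter is excluded, since $cI-P$ is never a rank-one projection when $\dim V\ge3$. Hence $P_j^\dagger=JP_jJ^{-1}+c_jI$, and taking traces gives $c_j=0$. But then $\tr(P_0\cdots P_m)=\tr(P_0^\dagger\cdots P_m^\dagger)$, contrary to \eqref{fail}.

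Thus $\mathfrak g\supset\mathfrak{sl}(V)$, and the connected Lie subgroup $\mathcal G\subset GL(V)$ with Lie algebra $\mathfrak g$ contains $SL(V)$. Let $\Gamma\subset\mathcal G$ be the group of finite products of the matrices $e^{i\theta P_j}$ with $\theta$ real. The real span of the $iuP_ju^{-1}$, $u\in\Gamma$, is invariant under conjugation by $\Gamma$. It is therefore invariant under commutation with each $iP_j$, and so equals $\mathfrak g$. Choose a basis of $\mathfrak g$ of the form $iu_lP_{j_l}u_l^{-1}$. The map
\[
(\theta_l)\longmapsto\prod_lu_le^{i\theta_lP_{j_l}}u_l^{-1}
\]
into $\mathcal G$ is a local diffeomorphism at the origin. Hence $\Gamma$ is open in $\mathcal G$, and $\Gamma=\mathcal G$. Multiplying by a fixed element of $\Gamma$, we see that every element of $\mathcal G$ has the form $u(\theta^0)$, for some product $u(\theta)$ which is a submersion at $\theta^0$.

Finally, take a basis in which $P_0=\diag(1,0,\dots,0)$. For $s\in\C$, the element
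\[
u=\begin{pmatrix}1&1\\ s-1&s\end{pmatrix}\oplus I
\]
of $SL(V)$ has $\tr(P_0uP_0u^{-1})=s$. The element with $s=-1$ gives both assertions.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
Suppose that \eqref{R2} fails. We must produce data satisfying \eqref{bad}. With the notation of Lemma~\ref{lie}, consider the list of $2k+2$ projections
\[
(\Pi_1,\dots,\Pi_{2k+2})=(Q_k,\dots,Q_1,P_0,\;P_0,\;Q_1,\dots,Q_k).
\]
For $w\in\C^{2k+2}$, let $g(w)=E(\Pi_1,w_1)\cdots E(\Pi_{2k+2},w_{2k+2})$, and let $\tilde g(w)$ be the product of the same factors in the opposite order. Put
\[
\Phi(w,w')=q_0^T\tilde g(w)g(w')p_0,\qquad \Psi(w)=\Phi(w,w)+\overline{\Phi(\bar w,\bar w)}.
\]
Note that $\Psi$ is a polynomial in $w$. We consider points of the form
\begin{equation}\label{point}
w=\big(e^{i\varphi_1},\dots,e^{i\varphi_{k+1}},\sqrt2,e^{i\theta_1},\dots,e^{i\theta_k}\big)
\end{equation}
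with $\varphi$ and $\theta$ real. The factors involving $\varphi$ cancel in $\tilde g(\bar w)g(w)$, so that
\begin{equation}\label{onef}
\Phi(\bar w,w)=q_0^Tu(\theta)^{-1}(I+P_0)u(\theta)p_0=1+f(\theta).
\end{equation}

Fix the last $k+1$ entries of \eqref{point} with $\theta=\theta^0$, and regard $\Psi$ as a polynomial in the first $k+1$ entries. At $(e^{-i\theta_k^0},\dots,e^{-i\theta_1^0},1/\sqrt2)$ all four of $g(w)$, $\tilde g(w)$, $g(\bar w)$ and $\tilde g(\bar w)$ equal $I$, so $\Psi=2$ there. A nonzero polynomial cannot vanish on the whole unit torus. Hence there is a real $\varphi^0$ such that $\Psi\ne0$ at the point \eqref{point} given by $(\varphi^0,\theta^0)$.

Next we realize these factors by kinks. Represent $\Pi_j$ by $n_j$ consecutive kinks with a common parameter $s_j$, where $0<s_1<\dots<s_{2k+2}$. Then \eqref{F} becomes
\[
F(z,z')=\Phi\big(w(z),w(z')\big),\qquad w_j(z)=\omega(z,s_j)^{n_j},
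\]
and $w(\bar z)=\overline{w(z)}$. Take $s_{k+2}=1$, and confine the other $s_j$ to fixed disjoint open intervals that respect the ordering.

We have $\omega(i,s)=e^{-2i\arctan s}$. For $j\ne k+2$, fix $n_j$ so large that $w_j(i)$ covers the unit circle as $s_j$ runs through its interval. The argument of $w_j(i)$ has nonzero derivative with respect to $s_j$. These $s_j$ can therefore be chosen as smooth functions of $(\varphi,\theta)$ near $(\varphi^0,\theta^0)$, in such a way that $w_j(i)$ agrees with \eqref{point}.

For the remaining entry, let $n_{k+2}=n$ be a multiple of $4$, and put
\[
\mu_n=i+\frac{\log2}{2n}.
\]
At $z=i$ we have $\omega(z,1)=-i$ and $\partial_z\log\omega(z,1)=1$, so $w_{k+2}(\mu_n)\to\sqrt2$ as $n\to\infty$. Thus $w(\mu_n)$ tends to the point \eqref{point}, uniformly near $(\varphi^0,\theta^0)$.

Keep $\varphi=\varphi^0$. By Lemma~\ref{lie}, there is a small closed two-dimensional disc centred at $\theta^0$ on whose boundary $1+f$ is nonzero and has winding number $\pm1$. We take it small enough that $\Psi\ne0$ on it. For large $n$, by \eqref{onef}, the function $F(\bar\mu_n,\mu_n)$ has the same winding number, and so vanishes at some point of the disc. Also
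\[
F(\mu_n,\mu_n)+\overline{F(\bar\mu_n,\bar\mu_n)}=\Psi(w(\mu_n))\ne0
\]
throughout the disc. This is \eqref{bad}, and Lemma~\ref{runge} completes the proof of Theorem~\ref{main}.\qed

\begin{rem}
For $d\ge2$, the real triples with $\tr(P_1P_2P_3)\ne\tr(P_3P_2P_1)$ are open and dense among all triples of real rank-one projections. Three real orthogonal projections give only regular collisions, but an arbitrarily small real perturbation of them admits a singular one.
\end{rem}

\section{Collisions of a bounded number of kinks}
Since the scattering factorizes into two-kink collisions, one might expect that regularity could be tested with a few kinks. The following estimate will show that it cannot.

\begin{theorem}\label{few}
Let $\cP$ be a set of rank-one projections $p_jq_j^T$ with real $p_j,q_j$. Suppose that $|G_{jk}-1|\le\delta$ for all $j,k$, where $\delta\le\frac12\,4^{-N}$. Then every collision of at most $N$ kinks and antikinks with incoming polarizations in $\cP$ is regular and bounded.
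\end{theorem}

\begin{proof}
It is enough to treat exactly $N$ kinks. We compare the matrix \eqref{K} with its scalar counterpart, uniformly in the $\lambda_j$. Let $v$ be the vector with entries $v_j=\sqrt{2\lambda_j}$. By \eqref{CS} and \eqref{lead}, Gaussian elimination gives $K=\widetilde U^TU$, where $U$ and $\widetilde U$ are upper triangular with unit diagonal and
\[
U_{lk}=\frac{v_lv_k\,q_l^Ta_k^{(l)}}{\lambda_l+\lambda_k},\qquad
\widetilde U_{lk}=\frac{v_lv_k\,p_l^Tb_k^{(l)}}{\lambda_l+\lambda_k}\qquad(l\le k).
\]
By \eqref{step}, $a_k^{(l)}-a_k^{(l+1)}=(v_l/v_k)U_{lk}p_l$ for $l<k$. Hence $v_ka_k^{(l)}=\sum_{m\ge l}v_mU_{mk}p_m$. Multiplying by $v_lq_l^T$, we obtain
\[
AU=U\Lambda,
\]
where $A$ is upper triangular with $A_{ll}=\lambda_l$ and $A_{lm}=v_lv_mG_{lm}$ for $l<m$. In the same way $\widetilde A\widetilde U=\widetilde U\Lambda$, with $G^T$ in place of $G$. Let $A_0$ and $U_0$ be the corresponding matrices when all $G_{lm}=1$. Then
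\[
A_0+A_0^T=vv^T.
\]

No left eigenvector $\xi^T$ of $A_0$ annihilates $v$, since $(\xi^Tv)^2=2\lambda_j\xi^T\xi$ for a real eigenvector with eigenvalue $\lambda_j$. The eigenvalues are distinct, so $v$ is cyclic for $A_0$. As $A$ and $A_0$ have the same characteristic polynomial, there is a real matrix $B$ with $BA_0^mv=A^mv$ for all $m\ge0$. It satisfies $BA_0=AB$ and $Bv=v$, and hence $AB+BA_0^T=vv^T$. The unique solution of this Sylvester equation is
\[
B=\int_0^\infty\psi(s)\psi^0(s)^T\,ds,\qquad \psi(s)=e^{-sA}v,\quad\psi^0(s)=e^{-sA_0}v.
\]
The case $A=A_0$, $B=I$ shows that the components of $\psi^0$ are orthonormal in $L^2(0,\infty)$. By Bessel's inequality, the operator norm of $B-I$ is at most $\sum_j\|\psi_j-\psi_j^0\|_{L^2}$.

The Laplace transform of $\psi_j$ is the $j$th entry of $(zI+A)^{-1}v$, namely
\[
\frac{v_j}{z+\lambda_j}\sum_{m\ge0}\ \sum_{j=j_0<j_1<\dots<j_m}\ \prod_{l=1}^m\frac{-2\lambda_{j_l}G_{j_{l-1}j_l}}{z+\lambda_{j_l}}.
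\]
The first factor is the transform of a unit vector of $L^2(0,\infty)$, and $|2\lambda/(z+\lambda)|\le2$ on the imaginary axis. Plancherel's theorem therefore gives
\[
\|\psi_j-\psi_j^0\|_{L^2}\le\sum_m\binom{N-j}m2^m\big((1+\delta)^m-1\big)=(3+2\delta)^{N-j}-3^{N-j}\le2\delta\,4^{N-j},
\]
where the last step uses convexity and $2\delta\le1$. Thus $\|B-I\|\le2\delta\,4^N/3\le\frac13$. The same bound holds for the matrix $\widetilde B$ formed from $\widetilde A$. Consequently $\|\widetilde B^TB-I\|\le\frac79$, and the symmetric part of $\widetilde B^TB$ is positive definite.

Since $BA_0=AB$, we have $BU_0=UD_1$ with $D_1$ diagonal. The triangular matrix $B=UD_1U_0^{-1}$ has the same diagonal as $D_1$, so $D_1$ is positive. Similarly $\widetilde BU_0=\widetilde UD_2$ with $D_2$ positive diagonal. Therefore
\[
D_2KD_1=U_0^T\widetilde B^TBU_0
\]
has a positive definite symmetric part. This matrix is congruent to $DC$, where $D=\Lambda^{-1}D_1^{-1}D_2$. Lemma~\ref{pos} now gives the result.
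\end{proof}

We illustrate the two theorems with $d=2$. First take $J=\diag(1,-1)$ in \eqref{J}, which gives the family
\[
P(s)=\begin{pmatrix}\cosh^2s&-\cosh s\sinh s\\ \cosh s\sinh s&-\sinh^2s\end{pmatrix},\qquad s\in\R.
\]
For $s\ne s'$ we have $\tr(P(s)P(s'))=\cosh^2(s-s')>1$, so no two members are orthogonal projections for a common positive definite form. Nevertheless, by Theorem~\ref{main}, every collision with incoming polarizations in this family is regular and bounded.

Next take $\delta>0$ and
\[
P_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad
P_3=\begin{pmatrix}1&\delta\\0&0\end{pmatrix}.
\]
With the first entries of all $p_j$ and $q_j$ equal to $1$, every $G_{jk}$ equals $1$ except for $G_{32}=1+\delta$. Any two of these projections form a reversible set, but
\[
\tr(P_1P_2P_3)=1,\qquad\tr(P_3P_2P_1)=1+\delta.
\]
Given $N$, choose $\delta=\frac12\,4^{-N}$. By Theorem~\ref{few}, all collisions of at most $N$ kinks and antikinks with these polarizations are regular, whatever their speeds and phases. By Theorem~\ref{main}, some larger collision blows up.

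\section{Conclusions}
We have found the exact condition on a set of rank-one incoming polarizations under which the quasigrammian kinks and antikinks of the matrix sine-Gordon equation survive all of their collisions. The condition admits indefinite metrics as well as the unitary case. When it holds, the solutions are bounded and their scattering is given by the Yang-Baxter map of \cite{GV}. When it fails, some collision blows up, and the number of kinks required cannot be bounded in terms of $d$ and the number of polarizations.

Our singular collisions use both signs of $r_j$ in Lemma~\ref{runge}. We have not decided whether \eqref{R2} is still necessary when only kinks are allowed, and we have not treated polarizations of higher rank. It would also be interesting to know how the size of the smallest singular collision in the last example grows as $\delta\to0$. Theorem~\ref{few} gives only a logarithmic lower bound.

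\end{document}
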